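\documentclass[aps,prd,eqsecnum,11pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\lag{\langle}
\def\rag{\rangle}
\def\cD{{\cal D}}

\begin{document}
\allowdisplaybreaks

\title{The Trace Anomaly and its Massless Poles Beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace anomaly gives the amplitude $\lag T^{\mu\nu}J^\alpha J^\beta\rag$ a massless pole, whose residue is fixed by a spectral sum rule. Explicit off-shell calculations of this amplitude have been confined to one loop. We determine it at two loops, for all tensor components and all values of the three invariants, in massless QED and in gauge theories of massless Dirac fermions. In QED the entire correction is $3\alpha/\pi$ times the one-loop amplitude of a conformally coupled charged scalar, apart from charge renormalization. The scalar and traceless poles remain simple, and their residues are multiplied by $1+3\alpha/4\pi$ and $1-3\alpha/2\pi$. Each obeys a sum rule at arbitrary spacelike photon virtualities. At three loops we obtain the complete off-shell trace, and the rest of the amplitude up to a term proportional to the first coefficient of the $\beta$ function. At this order the scalar pole ceases to be isolated, and the sum rule becomes a finite energy sum rule. For real photons the trace is extended to four loops. The results are checked against published calculations of spin-two form factors, deep inelastic moments and Higgs boson decay.
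\end{abstract}

\maketitle

\section{Introduction}

Anomalies connect the short distance behavior of a field theory to singularities at long distances. The axial anomaly produces a massless pole in the triangle amplitude \cite{DolZak}, and the coefficient of the anomaly receives no radiative corrections \cite{AdlBar}. For massless fermions even the full off-shell axial triangle is unchanged at two loops \cite{JegTar}. The trace anomaly \cite{Crew,ChanEll} has no such protection, since it is corrected at every order together with the $\beta$ function \cite{ACD}. One must therefore ask what becomes of the long distance effects attributed to it when the particles in the loop interact.

Giannotti and Mottola \cite{GM} computed the one-loop $\lag TJJ\rag$ amplitude of QED for arbitrary kinematics, extending the on-shell result of \cite{BerGas}. They found a sum rule for its spectral function, which for massless fermions and real photons is saturated by a scalar pole at $k^2=0$. They also found a second pole in the traceless part. The one-loop analysis has since been confirmed \cite{ACDR}, and extended to charged scalars \cite{DonElM} and to external gluons \cite{CLMT}. Recent work on the sum rule and its gravitational effects still rests on one-loop amplitudes \cite{CLMT26}.

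A second line of work assumes exact conformal invariance. Then $\lag TJJ\rag$ has two independent structures \cite{OsbPet}, which are known in momentum space \cite{BMS} and can be realized by free fields \cite{CorMag}. Anomaly sum rules of this kind hold at any fixed point \cite{SchThe}. Symmetry leaves the ratio of the two structures undetermined. Hofman and Maldacena \cite{HofMal} showed that this ratio is measured by the angular distribution of the energy produced by the current, and pointed out that this distribution is known in perturbative QCD \cite{BBEL}. Related methods have recently given $1/N$ corrections to $\lag TJJ\rag$ at three dimensional fixed points \cite{GLR}.

In this paper we determine the amplitude beyond one loop in four dimensional theories whose coupling runs. We use the fact, familiar from the Crewther relation \cite{Crew,BKM}, that the violation of conformal symmetry is delayed in perturbation theory. In massless QED the outcome for the complete off-shell amplitude is
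\be
\Gamma_{\text{2-loop}}=\frac{3\alpha}{\pi}\,\Gamma_{\text{1-loop}}\big[\text{one conformally coupled complex scalar}\big]
\label{headline}
\ee
for each fermion flavor, up to a known multiple of the Maxwell vertex. The same symmetry fixes the first term by which it is itself violated, and this gives the off-shell trace at three loops. The one-loop picture of an isolated scalar pole turns out to be correct through two loops and to fail at three.

To our knowledge the off-shell results, the two-loop residue of the traceless pole and the higher order spectral functions have not been given before. Some on-shell information is implicit in calculations of spin-two form factors \cite{spin2} and of Higgs boson decay \cite{MaiMar,DavHer}. We use these as checks, and take from \cite{DavHer} one constant needed at four loops. The fermions are massless throughout, and the derivations are made order by order in renormalized perturbation theory.

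Section II fixes notation and collects the one-loop amplitudes. Section III states the Weyl identity and shows that it leaves no freedom in the contact terms. The two-loop amplitude is derived in Sec.~IV, and the trace at higher orders in Sec.~V. Section VI treats the sum rules and the poles, Sec.~VII the checks, and Sec.~VIII gravitational scattering. Section IX is a summary. Three appendices contain the integrals and a matching calculation.

\section{The $\lag TJJ\rag$ Amplitude at One Loop}

Consider $n_f$ massless Dirac fermions in a representation of dimension $d_R$, with the usual group factors $C_F$, $C_A$, $T_F$. The $\overline{\rm MS}$ coupling $a=g^2/16\pi^2$ runs according to
\be
\beta(a)=\mu^2\frac{da}{d\mu^2}=-\beta_0a^2-\beta_1a^3-\dots,\qquad
\beta_0=\tfrac{11}{3}C_A-\tfrac43T_Fn_f .
\ee
An external potential $A_\alpha$ couples to the fermions with charge matrix $eQ$, and we set
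\be
\kappa=\frac{e^2d_R\,{\rm tr}\,Q^2}{12\pi^2}.
\ee
QED is the case $C_F=T_F=d_R=1$, $C_A=0$, $a=\alpha/4\pi$, $\kappa=n_f\alpha/3\pi$. There we keep the one-photon irreducible diagrams, as in \cite{GM}. Through three loops Furry's theorem places both external photons on the same fermion loop, so one set of formulae covers all cases.

Let $W$ be the part of the Euclidean effective action quadratic in $A$. In flat space $W=\frac14\int F_{\mu\nu}\Pi F^{\mu\nu}$, and we write $\Pi=-\kappa L$. We shall need the known results \cite{Adlerfn}
\begin{align}
&\cD(p^2)\equiv p^2\frac{dL}{dp^2}=1+d_1a+a^2\Big(d_2-\beta_0d_1\ln\frac{p^2}{\mu^2}\Big)+\dots,\qquad d_1=3C_F,\label{adler}\\
&d_2=C_F\Big[-\tfrac32C_F+\big(\tfrac{123}{2}-44\zeta_3\big)C_A-(22-16\zeta_3)T_Fn_f\Big],\\
&L(\mu^2)=-\tfrac53-C_Fa\big(\tfrac{55}{4}-12\zeta_3\big)+\dots\label{Lconst}
\end{align}

The amplitude $\Gamma^{\mu\nu\alpha\beta}(p,q)$ is the second variation with respect to $A$ of $\lag T^{\mu\nu}\rag=-(2/\sqrt g)\,\delta W/\delta g_{\mu\nu}$. The photon momenta are $p$ and $q$, with $k=p+q$, and positive squares are spacelike. With $\Pi^{\alpha\beta}(p)=(p^2g^{\alpha\beta}-p^\alpha p^\beta)\Pi(p^2)$, gauge and coordinate invariance give
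\begin{subequations}\label{WI}
\begin{align}
&p_\alpha\Gamma^{\mu\nu\alpha\beta}=q_\beta\Gamma^{\mu\nu\alpha\beta}=0,\\
&k_\nu\Gamma^{\mu\nu\alpha\beta}=(g^{\mu\alpha}p_\nu-\delta^\alpha_\nu p^\mu)\Pi^{\beta\nu}(q)+(g^{\mu\beta}q_\nu-\delta^\beta_\nu q^\mu)\Pi^{\alpha\nu}(p).
\end{align}
\end{subequations}
In Sec.~IV of \cite{GM} the amplitude is expanded in thirteen tensors with form factors $F_1,\dots,F_{13}$. All thirteen are expressed there linearly in terms of $\Pi$ and the coefficients $C_j$ of those monomials in which all four indices are carried by momenta. That solution uses only (\ref{WI}), so it applies at every order. We keep its notation. In particular
\begin{align}
u^{\alpha\beta}&=(p\cdot q)g^{\alpha\beta}-q^\alpha p^\beta,\nonumber\\
w^{\alpha\beta}&=p^2q^2g^{\alpha\beta}+(p\cdot q)p^\alpha q^\beta-q^2p^\alpha p^\beta-p^2q^\alpha q^\beta,\\
g_{\mu\nu}\Gamma^{\mu\nu\alpha\beta}&=3k^2\big(F_1u^{\alpha\beta}+F_2w^{\alpha\beta}\big).\nonumber
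\end{align}
The tensor $t_{13}^{\mu\nu\alpha\beta}$ is minus the second variation of the Maxwell stress tensor. Thus $-t_{13}$ is traceless and satisfies (\ref{WI}) with $\Pi=1$.

Let $\Gamma_f$ and $\Gamma_s$ be the one-loop amplitudes of a Dirac fermion and of a conformally coupled complex scalar, divided by $e^2/12\pi^2$ and $e^2/48\pi^2$ respectively. We renormalize them so that both satisfy (\ref{WI}) with $\Pi=-\ln(p^2/\mu^2)$. Both then have trace $2u^{\alpha\beta}$. To write them explicitly, define
\be
\int_\triangle=\int_0^1dx\int_0^{1-x}dy,\qquad z=1-x-y,\qquad D=p^2xz+q^2yz+k^2xy,
\ee
and $\ell_0=yq-xp$, $\ell_1=\ell_0+p$, $\ell_2=\ell_0-q$, $v=\ell_1+\ell_2$. The terms of $\Gamma_{f,s}$ with all indices on momenta are $3\int_\triangle N_{f,s}/D$, where
\begin{subequations}\label{Nfs}
\begin{align}
N_f^{\mu\nu\alpha\beta}&=-v^{(\mu}\Big[\ell_1^{\nu)}(\ell_0^\alpha\ell_2^\beta+\ell_2^\alpha\ell_0^\beta)+\ell_0^{\nu)}(\ell_1^\alpha\ell_2^\beta-\ell_2^\alpha\ell_1^\beta)+\ell_2^{\nu)}(\ell_1^\alpha\ell_0^\beta+\ell_0^\alpha\ell_1^\beta)\Big],\\
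N_s^{\mu\nu\alpha\beta}&=\big(v^\mu v^\nu-\tfrac13k^\mu k^\nu\big)(\ell_0+\ell_1)^\alpha(\ell_0+\ell_2)^\beta .
\end{align}
\end{subequations}
The first is the result of Appendix A of \cite{GM}. The second is derived in our Appendix A.

For real transverse photons only three form factors survive \cite{GM}. With $r=p-q$,
\be
\Gamma^{\mu\nu\alpha\beta}\to\Big[F_1(k^2g^{\mu\nu}-k^\mu k^\nu)-2F_3(k^2g^{\mu\nu}-k^\mu k^\nu+3r^\mu r^\nu)\Big]u^{\alpha\beta}+F_{13}\,t_{13}^{\mu\nu\alpha\beta}.
\label{onshell}
\ee
Here
\be
3F_1=C_7+C_8+C_9,\qquad 24F_3=C_7-2C_8+C_9 ,
\label{F1F3}
\ee
and $C_7$, $C_8$, $C_9$ multiply $q^\alpha p^\beta$ times $p^\mu p^\nu$, $p^\mu q^\nu+q^\mu p^\nu$ and $q^\mu q^\nu$ respectively.

\section{The Weyl Identity and Contact Terms}

Let the coupling depend on position, so that $a(x)$ is a source for the square of the dynamical field strength. The local renormalization group equation \cite{Osborn}, restricted to terms quadratic in $A$, reads
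\be
\lag T^\mu_{\ \mu}\rag=\frac{2\beta(a)}{\sqrt g}\frac{\delta W}{\delta a}-\frac\kappa2\,\gamma(a)F_{\mu\nu}F^{\mu\nu}.
\label{LRG}
\ee
It holds in an arbitrary metric and for arbitrary $a(x)$. No improvement or virial terms arise, because the theory has no gauge invariant scalar of dimension two, and no vector of dimension three that is even under charge conjugation and has the parity of $\partial_\mu a$. The only local term of dimension four quadratic in $A$ is $F^2$. Its coefficient $\gamma=1+d_1a+\gamma_2a^2+\dots$ is related to (\ref{adler}) by
\be
\cD=\gamma+\beta\,\partial_aL .
\label{RG}
\ee

Write $W=W_0+W_1+W_2+\dots$, where the $(n+1)$-loop term $W_n$ is homogeneous of degree $n$ in $a(x)$. The free fermion loop $W_0$ does not depend on $a$. Hence (\ref{LRG}) separates into
\begin{subequations}\label{byorder}
\begin{align}
T^\mu_{\ \mu}[W_0]&=-\tfrac12\kappa F^2,\\
T^\mu_{\ \mu}[W_1]&=-\tfrac12\kappa d_1aF^2,\label{W1}\\
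T^\mu_{\ \mu}[W_2]&=-\tfrac12\kappa\gamma_2a^2F^2-\frac{2\beta_0a^2}{\sqrt g}\frac{\delta W_1}{\delta a}.\label{W2}
\end{align}
\end{subequations}
The two-loop functional is therefore Weyl invariant up to a local term, whatever the value of $\beta_0$. A conformal transformation of flat space is a diffeomorphism followed by a Weyl transformation, and it acts linearly on $\delta g_{\mu\nu}$, $\delta a$ and $A_\alpha$. It follows that the third variations of $W_1$ are conformally covariant distributions, except where all three points coincide.

The colour structure of $W_2$ is $\kappa C_F$ times a linear form in $C_F$, $C_A$ and $T_Fn_f$. We may trade $T_Fn_f$ for $\beta_0$. Equation (\ref{W2}) is an identity in these independent variables, so the $C_F$ and $C_A$ parts of $W_2$ are Weyl invariant in the same sense as $W_1$.

Conformal symmetry classifies correlators at separated points. A momentum space amplitude is also sensitive to terms in which only two of the points coincide, and such terms could alter a pole. We now show that they are fixed.

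Let $\Delta(x_0,x_1,x_2)$ be the difference of two parity even amplitudes with currents at $x_1$ and $x_2$, and with either $T^{\mu\nu}$ or a scalar of dimension four at $x_0$. Suppose that
\begin{enumerate}
\item[(i)] $\Delta$ vanishes when the three points are distinct,
\item[(ii)] $\Delta$ is conserved in both currents, and
\item[(iii)] $\Delta$ is conformally covariant except at $x_0=x_1=x_2$.
\end{enumerate}
Then {\it in the scalar case $\Delta$ is a constant multiple of $u^{\alpha\beta}$, and in the tensor case $\Delta=0$ provided that also $k_\nu\Delta^{\mu\nu\alpha\beta}=0$.}

To prove this, consider first a neighborhood of $x_0=x_1\ne x_2$. By (i), $\Delta$ is there a finite sum of terms $\partial^m\delta(x_0-x_1)f_m(x_0,x_2)$. Let $n$ be the highest order that occurs. A conformal transformation cannot raise the number of derivatives, so $f_n$ is covariant by itself. It transforms as the two-point function of $J$ with a primary field of dimension $4+3-4-n$. Such a function vanishes at separated points unless the two dimensions agree, so $n=0$. But $\delta(x_0-x_1)f_0^\alpha(x_0,x_2)$ is conserved in $x_1$ only if $f_0=0$. The case $x_0=x_2\neq x_1$ is the same. Near $x_1=x_2\ne x_0$ the leading coefficient would be a two-point function of fields of dimensions $3+3-4-n$ and $4$, and these never agree.

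Thus $\Delta$ is supported at $x_0=x_1=x_2$. It is a polynomial in $p$ and $q$, of degree two on dimensional grounds. By (ii) it vanishes at $p=0$ and at $q=0$. In the scalar case the only transverse tensor of this kind is $u^{\alpha\beta}$.

In the tensor case, expand in $k$ at fixed $p$. Transversality to $k$ removes the term of order $k^0$. It also removes the term $X^{\mu\nu\rho}k_\rho$, since $X$ would have to be symmetric in $\mu\nu$ and antisymmetric in $\nu\rho$. What remains is quadratic in $k$ and independent of $p$. It vanishes at $p=0$, and hence everywhere.

\section{The $\lag TJJ\rag$ Amplitude at Two Loops}

Osborn and Petkou \cite{OsbPet} showed that in four dimensions the parity even, conserved, conformally covariant $\lag TJJ\rag$ correlators at separated points form a two dimensional space, spanned by the free fermion and the free scalar. By (\ref{W1}), through two loops and at separated points,
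\be
\Gamma=\kappa\,(R_T\Gamma_f+R_L\Gamma_s)
\label{separated}
\ee
for some constants $R_T$ and $R_L$.

We identify these constants by the method of \cite{HofMal}. Continuing (\ref{separated}) to Lorentzian signature gives the Wightman function $\lag JTJ\rag$. Its integral over retarded time at large distance is the energy flux in a direction $\vec n$, in the state created from the vacuum by $\vec\epsilon\cdot\vec J$ at rest. In perturbation theory this flux is the energy weighted distribution of the outgoing particles \cite{BBEL,SveTka}. It depends linearly on the correlator.

A free fermion pair has angular momentum $\pm1$ along its axis, and a scalar pair has zero. Since $\Gamma_f$ and $\Gamma_s$ were normalized to the same $\Pi$, they give equal total rates. The distribution that follows from (\ref{separated}), in units of the Born rate, is therefore
\be
\frac{d\Sigma}{d\Omega}=\frac{3}{8\pi}\Big[R_T\big(1-|\vec\epsilon\cdot\vec n|^2\big)+2R_L|\vec\epsilon\cdot\vec n|^2\Big].
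\label{flux}
\ee
Thus $R_T$ and $R_L$ are the transverse and longitudinal annihilation cross sections divided by the Born cross section. Their sum is the total rate, which at this order is $\cD=1+3C_Fa$.

Virtual corrections leave a massless fermion pair in the final state, and so do not contribute to $R_L$. At first order $R_L$ is a finite tree level integral, evaluated in Appendix B. The result is the well known one \cite{BBEL},
\be
R_L=3C_Fa+O(a^2),\qquad R_T=1+O(a^2).
\label{RLRT}
\ee

We can now restore the contact terms. The polarization through two loops is
\[
\Pi(p^2)=\Pi(\mu^2)-\kappa(R_T+R_L)\ln(p^2/\mu^2).
\]
Hence $\kappa(R_T\Gamma_f+R_L\Gamma_s)-\Pi(\mu^2)t_{13}$ obeys the same identities (\ref{WI}) as $\Gamma$. The difference of the two satisfies (i)--(iii) of Sec.~III and is transverse to $k$, so it vanishes:
\be
\boxed{\ \Gamma^{\mu\nu\alpha\beta}(p,q)=\kappa\Big[R_T\,\Gamma_f^{\mu\nu\alpha\beta}+R_L\,\Gamma_s^{\mu\nu\alpha\beta}\Big]-\Pi(\mu^2)\,t_{13}^{\mu\nu\alpha\beta}\ }
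\label{main}
\ee
With (\ref{RLRT}), (\ref{Lconst}) and (\ref{Nfs}), this is the complete two-loop amplitude for all $k^2$, $p^2$, $q^2$. The thirteen form factors follow by inserting the coefficients of $3\kappa\int_\triangle(N_f+3C_FaN_s)/D$ into the linear relations of \cite{GM}. In QED each flavor contributes $\kappa R_L=(3\alpha/\pi)\,e^2/48\pi^2$, which is (\ref{headline}).

The same argument applies to the $C_F$ and $C_A$ parts of $W_2$. We take the second order cross sections from \cite{RvN}, where
\be
R_L=3C_Fa+C_Fa^2\Big[-\tfrac{15}{2}C_F+\big(\tfrac{2023}{30}-\tfrac{24}{5}\zeta_3\big)C_A-\tfrac{74}{3}T_Fn_f\Big].
\ee
Setting $T_Fn_f=11C_A/4$ here and in $\cD$ gives
\begin{subequations}\label{R3}
\begin{align}
R_L&=3C_Fa-C_Fa^2\Big[\tfrac{15}{2}C_F+\big(\tfrac25+\tfrac{24}{5}\zeta_3\big)C_A\Big],\label{RL3}\\
R_T&=1+C_Fa^2\Big[6C_F+\big(\tfrac75+\tfrac{24}{5}\zeta_3\big)C_A\Big].
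\end{align}
\end{subequations}
With these values, (\ref{main}) holds at three loops up to a remainder proportional to $\kappa C_F\beta_0a^2$. In particular it gives the sum of all three-loop QED diagrams with a single fermion loop. We find the trace of the remainder next. We have not determined its traceless part.

\section{The Trace at Three and Four Loops}

Define $\Phi_i=3k^2F_i/2\kappa$ for $i=1,2$, so that $\Phi_1=1$ and $\Phi_2=0$ at one loop. Write the variation of $W$ with respect to $a$, $A_\alpha$ and $A_\beta$ as $\kappa(\lambda_1u^{\alpha\beta}+\lambda_2w^{\alpha\beta})$. The second variation of $F^2$ is $-4u^{\alpha\beta}$, so (\ref{LRG}) gives
\be
\Phi_1=\gamma+\beta\lambda_1,\qquad\Phi_2=\beta\lambda_2 .
\label{Philambda}
\ee
At $k=0$ the variation of $a$ is constant, and $w^{\alpha\beta}=-p^2u^{\alpha\beta}$. Therefore
\be
(\lambda_1-p^2\lambda_2)\big|_{k=0}=\partial_aL(p^2).
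\label{LET}
\ee

For the three-loop trace we need $\lambda_i$ only from $W_1$, where they form a conformally covariant correlator of a scalar of dimension four with two conserved currents. At separated points such a correlator has exactly one parity even structure \cite{OsbPet,CPPR}. By Sec.~III the full amplitude is then unique, up to its normalization and a constant multiple of $u^{\alpha\beta}$.

A representative is easily constructed in the manner of \cite{Witten}. Take the functional $\frac14\int\sqrt G\,\phi F_{MN}F^{MN}$ on five dimensional hyperbolic space, with metric $(d\tau^2+dx^2)/\tau^2$. Let $\phi$ and $A_M$ solve the massless scalar and Maxwell equations with given boundary values. This functional is gauge invariant, and the isometries act on the boundary values as conformal transformations. Its only divergence is a logarithm multiplying the local term $\int\phi F^2$. After subtraction it therefore has the covariance required in Sec.~III.

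The scalar and transverse vector modes are $\frac12k^2\tau^2K_2(k\tau)$ and $p\tau K_1(p\tau)$, and the $\tau$ derivative of the latter is $-p^2\tau K_0(p\tau)$. The third variation of the functional is then $-Uu^{\alpha\beta}+Vw^{\alpha\beta}$, with
\begin{subequations}
\begin{align}
U&=\lim_{\tau_0\to0}\Big[\tfrac12k^2pq\int_{\tau_0}^\infty d\tau\,\tau^3K_2(k\tau)K_1(p\tau)K_1(q\tau)+\ln\frac{\mu\tau_0e^{\gamma_E}}{2}\Big],\\
V&=\tfrac12k^2\int_0^\infty d\tau\,\tau^3K_2(k\tau)K_0(p\tau)K_0(q\tau).
\end{align}
\end{subequations}
For each Bessel function insert
\[
(p\tau)^\nu K_\nu(p\tau)=2^{\nu-1}\int_0^\infty dt\,t^{\nu-1}e^{-t-p^2\tau^2/4t}.
\]
Write the parameters belonging to $p,q,k$ as $ty,tx,tz$. The total exponent is $-t-\tau^2D/(4txyz)$, and the $\tau$ and $t$ integrals are elementary. Using $\int_\triangle z=\frac16$ and $\int_\triangle z\ln x=-\frac{11}{36}$, $\int_\triangle z\ln z=-\frac5{36}$, one finds
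\be
U=-\frac43-3\int_\triangle z\ln\frac{D}{\mu^2},\qquad V=\int_\triangle\frac{z^2}{D}.
\ee
This amplitude is not a polynomial, so by Sec.~III it does not vanish at separated points. The limits we need are
\be
(U+p^2V)\big|_{k=0}=-\frac12\ln\frac{p^2}{\mu^2},\qquad U\big|_{p^2=q^2=0}=\frac12-\frac12\ln\frac{k^2}{\mu^2}.
\label{Ulimits}
\ee

The first limit and (\ref{LET}) fix both free constants. At leading order,
\be
\lambda_1=\partial_aL(\mu^2)-2d_1U,\qquad\lambda_2=2d_1V .
\label{lambdaLO}
\ee
Substituting into (\ref{Philambda}) and using (\ref{RG}), we obtain the complete off-shell trace through three loops:
\begin{subequations}\label{trace3}
\begin{align}
\Phi_1&=1+d_1a+a^2\Big\{d_2-\beta_0d_1\Big[\frac83+6\int_\triangle z\ln\frac{D}{\mu^2}\Big]\Big\},\\
\Phi_2&=-2\beta_0d_1a^2\int_\triangle\frac{z^2}{D}.
\end{align}
\end{subequations}
The form factor $F_2$, which vanishes in the massless theory at one and two loops, first appears here. For real photons the second limit in (\ref{Ulimits}) gives
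\be
\Phi_1(k^2)=1+d_1a+a^2\Big[d_2-\beta_0d_1\Big(\ln\frac{k^2}{\mu^2}-1\Big)\Big].
\label{Phi3}
\ee
In QED this is
\be
\Phi_1(k^2)=1+\frac{3\alpha}{4\pi}+\Big(\frac\alpha\pi\Big)^2\Big[-\frac{3}{32}+n_f\Big(\zeta_3-\frac{13}{8}+\frac14\ln\frac{k^2}{\mu^2}\Big)\Big].
\ee

For real photons we can go one order further. The $C_F$ and $C_A$ parts of $W_2$ again give (\ref{lambdaLO}), with $d_1$ replaced by $2d_2a$. The remaining part is proportional to $C_F\beta_0$, and at $\mu^2=k^2$ it is a single number, independent of the gauge group. Hence
\be
\lambda_1\big|_{p^2=q^2=0,\ \mu^2=k^2}=\partial_aL(k^2)-d_1-a\,(2d_2-\delta\,\beta_0d_1)+O(a^2).
\label{lambdaNLO}
\ee
Symmetry does not fix $\delta$. In Appendix C we extract it from the four-loop Higgs decay amplitude of \cite{DavHer}, with the result
\be
\delta=\frac{34}{9}+\frac{5\pi^2}{18}-\frac{16}{3}\zeta_3+\frac{\pi^4}{135}.
\label{delta}
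\ee
The trace form factor through four loops is then
\be
\Phi_1(k^2)=\cD(k^2)+\beta_0d_1a^2+\big(\beta_1d_1+2\beta_0d_2-\delta\,\beta_0^2d_1\big)a^3,\qquad a=a(k^2),
\label{Phi4}
\ee
where $\cD$ is the known four-loop Adler function \cite{Adlerfn}, including its light-by-light term.

\section{Spectral Representation, Sum Rules and the Fate of the Pole}

Write $D=xy(k^2+S)$, with $S=(p^2x+q^2y)z/xy$, and let $X=1-2x$, $Y=1-2y$. From (\ref{Nfs}), the coefficients $(C_7,C_8,C_9)$ have the numerators
\begin{subequations}
\begin{align}
N_f:&\quad 2xy\,\big(X^2,\ -XY,\ Y^2\big),\\
N_s:&\quad -4xy\,\big(X^2-\tfrac13,\ -XY-\tfrac13,\ Y^2-\tfrac13\big).
\end{align}
\end{subequations}
Consider the two combinations in (\ref{F1F3}), now for arbitrary $p^2,q^2\ge0$. By (\ref{main}) each has an unsubtracted representation $\int_0^\infty ds\,\rho(s)/(k^2+s)$. We call the density $\rho_0$ for $C_7+C_8+C_9$ and $\rho_2$ for $C_7-2C_8+C_9$. Since $X+Y=2z$,
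\begin{subequations}
\begin{align}
\rho_0&=6\kappa\int_\triangle\Big[R_T(X^2+Y^2-XY)+2R_L(1-X^2-Y^2+XY)\Big]\delta(s-S),\\
\rho_2&=24\kappa\,(R_T-2R_L)\int_\triangle z^2\,\delta(s-S).
\end{align}
\end{subequations}
The integrals $\int_\triangle X^2=\frac16$, $\int_\triangle XY=0$ and $\int_\triangle z^2=\frac1{12}$ give two sum rules,
\begin{subequations}\label{sumrules}
\begin{align}
\int_0^\infty ds\,\rho_0&=2\kappa(R_T+R_L)=2\kappa\,(1+3C_Fa+\dots),\\
\int_0^\infty ds\,\rho_2&=2\kappa(R_T-2R_L)=2\kappa\,(1-6C_Fa+\dots).
\end{align}
\end{subequations}
Both are independent of the virtualities. As $p^2,q^2\to0$ the function $S$ vanishes, and both densities become multiples of $\delta(s)$. In this limit $\rho_0$ reduces at one loop to the density $\rho_T$ of \cite{GM}.

Together with the values of $F_{13}$ from Appendix A, the real photon amplitude (\ref{onshell}) through two loops is given by
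\be
F_1=\frac{2\kappa(R_T+R_L)}{3k^2},\qquad F_3=\frac{\kappa(R_T-2R_L)}{12k^2},\qquad
F_{13}=-\Pi(k^2)-\kappa\Big(\frac54R_T+\frac12R_L\Big).
\label{residues}
\ee
For one flavor in QED,
\be
F_1=\frac{e^2}{18\pi^2k^2}\Big(1+\frac{3\alpha}{4\pi}\Big),\qquad F_3=\frac{e^2}{144\pi^2k^2}\Big(1-\frac{3\alpha}{2\pi}\Big).
\ee
Both poles remain simple. The scalar residue follows the photon anomalous dimension, as the operator form of the anomaly \cite{ACD} requires. The traceless residue is independent information, supplied by the longitudinal cross section.

Equations (\ref{main}) and (\ref{residues}) hold exactly in any parity invariant conformal theory whose Weyl identity contains the local $F^2$ term alone. In a unitary theory the flux (\ref{flux}) is non-negative \cite{HofMal,ANEC}, so $R_T,R_L\ge0$. The bound of \cite{HofMal} thus translates into
\be
-\frac14\le\frac{F_3}{F_1}\le\frac18 .
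\ee
One-loop QED lies at the upper end, and the two-loop correction moves it into the interior.

At three loops the analytic structure changes. By (\ref{Phi3}), $k^2F_1$ has a logarithmic branch point at $k^2=0$. The spectral function of $3F_1$ for real photons becomes
\be
\rho_0(s)=2\kappa\Big\{\Phi_1(\mu^2)\,\delta(s)-\beta_0d_1a^2\Big[\frac1s\Big]_+\Big\},
\label{rho3}
\ee
where the plus distribution integrates to zero over $0\le s\le\mu^2$. In QED the continuum is positive and equals $2\kappa n_f(\alpha/2\pi)^2/s$. Its integral to infinity diverges, and the sum rule is replaced by
\be
\int_0^{s_0}ds\,\rho_0(s)=2\kappa\,\Phi_1(s_0)+O(\kappa a^3).
\label{FESR}
\ee

The local action of \cite{GM} generates $F_1$ by the exchange of free massless scalars with constant couplings, and so gives a simple pole. It remains correct at two loops if its coefficient is multiplied by $1+3C_Fa$. No choice of that coefficient reproduces (\ref{rho3}) when $\beta_0\ne0$.

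\section{Comparison with Diagrammatic Calculations}

The two- and three-loop results were obtained without evaluating a multiloop vertex diagram. They can be tested against three sets of direct calculations, none of which was used in deriving them.

The first test is at two loops. Equations (\ref{residues}) and (\ref{Lconst}) give
\be
F_{13}=\kappa\Big\{\ln\frac{k^2}{\mu^2}-\frac{35}{12}+C_Fa\Big(3\ln\frac{k^2}{\mu^2}-\frac{61}{4}+12\zeta_3\Big)\Big\}.
\ee
The $n_f$ and $C_Fn_f$ terms of the spin-two gluon form factor in QCD come from the same diagrams. They should equal $-F_{13}$ with $\kappa\to\frac23n_fa$. At $\mu^2=k^2$ this predicts the finite parts
\be
\tfrac{35}{18}\,n_fa+\big(\tfrac{61}{6}-8\zeta_3\big)C_Fn_fa^2 ,
\ee
which are those found in \cite{spin2}.

The second test is off shell, and reaches three loops. As the two currents approach each other, $\lag TJJ\rag$ is controlled by the spin-two, twist-two operators in their product. These are the fermion and gauge field parts $T_q$ and $T_g$ of the stress tensor. Let $c_q$ and $c_g$ be their coefficients in the longitudinal structure function, for $Q=1$.

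When $\beta_0=0$, the combination of $T_q$ and $T_g$ with an anomalous dimension is orthogonal to $T$. Hence $\lag T_iT\rag=f_i\lag TT\rag$, where $f_q=1-f_g=\gamma_g/(\gamma_q+\gamma_g)$ and $\gamma_q$, $\gamma_g$ are the rates at which momentum leaves the two sectors. Let $C_T$ be the normalization of $\lag TT\rag$ in units of one real scalar.

A free fermion has no longitudinal structure function. A free complex scalar has longitudinal coefficient $1$ and $C_T=2$. The second term of (\ref{main}) corresponds to $4d_Rn_fR_L$ such scalars. Therefore (\ref{main}) requires
\be
8\,d_Rn_f\,R_L=C_T\,(f_qc_q+f_gc_g).
\label{Crewther}
\ee
This is an analog of the Crewther relation for the stress tensor. It connects a timelike cross section with spacelike quantities.

With $t=T_Fn_f$ and $d_G=d_RC_F/T_F$, the published inputs are \cite{LNRV,JackOsb}
\begin{align}
\gamma_q&=\tfrac83C_Fa\Big[1+a\big(\tfrac{47}{9}C_A-\tfrac{14}{9}C_F-\tfrac{26}{9}t\big)\Big],\nonumber\\
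\gamma_g&=\tfrac43ta\Big[1+a\big(\tfrac{37}{9}C_F+\tfrac{35}{18}C_A\big)\Big],\nonumber\\
c_q&=\tfrac43C_Fa+C_Fa^2\Big[\big(\tfrac{2878}{135}-\tfrac{32}{5}\zeta_3\big)C_A-\big(\tfrac{1906}{135}-\tfrac{64}{5}\zeta_3\big)C_F-\tfrac{344}{27}t\Big],\\
c_g&=\tfrac43ta+ta^2\Big[\tfrac{346}{27}C_A-\big(\tfrac{232}{135}+\tfrac{32}{5}\zeta_3\big)C_F\Big],\nonumber\\
C_T&=6d_Rn_f+12d_G+\tfrac13d_Ga\,(70t-80C_A).\nonumber
\end{align}
At $t=11C_A/4$ they give
\be
C_Tf_q=6d_Rn_f\big(1+\tfrac{17}{3}C_Fa\big),\qquad C_Tf_g=12d_G\big(1-\tfrac{56}{33}ta\big).
\ee
The right side of (\ref{Crewther}) is then
\be
d_Rn_fC_F\Big\{24a-a^2\Big[60C_F+\big(\tfrac{16}{5}+\tfrac{192}{5}\zeta_3\big)C_A\Big]\Big\}.
\ee
This agrees with (\ref{RL3}) term by term, and so determines the coefficient in (\ref{headline}) and its three-loop correction a second time.

The third test concerns the three-loop trace. A Higgs boson coupled to a heavy quark of mass $m$ acts on the light fields as a local variation of $a$, so its decay into photons through light quark loops measures $\lambda_1$. Appendix C shows that (\ref{lambdaLO}) predicts, for this part of the amplitude,
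\be
\Big(\frac{\alpha_s}{\pi}\Big)^2\Big[-\frac{13}{12}+\frac23\zeta_3+\frac16\ln\frac{k^2}{m^2}\Big].
\label{Higgs3}
\ee
This is the leading term of Eq.~(15) of \cite{MaiMar}. The rational number tests the constant in the second limit of (\ref{Ulimits}), which the renormalization group alone does not give.

\section{Two-Loop Contribution to Gravitational Scattering}

One graviton exchange with a conserved source $T'^{\mu\nu}$ gives an amplitude proportional to
\[
\frac{1}{k^2}\Big(T'^{\mu\nu}T_{\mu\nu}-\frac12T'^\mu_{\ \ \mu}T^\nu_{\ \nu}\Big).
\]
Take a static mass $M$, and a photon of frequency $\omega$ scattered through an angle $\theta$. Then $k^2=4\omega^2\sin^2(\theta/2)$ and $r^0=2\omega$.

The tensor $t_{13}$ conserves helicity. For the Maxwell vertex the bracket above has magnitude $2M\omega^2\cos^2(\theta/2)$, which gives $d\sigma/d\Omega=G^2M^2\cot^4(\theta/2)$. The tensor $u^{\alpha\beta}$ flips helicity, and between physical polarizations has magnitude $k^2/2$. By (\ref{onshell}) it enters the bracket multiplied by
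\be
M\Big[\big(\tfrac12F_1+2F_3\big)k^2-24\omega^2F_3\Big]=-\frac{\kappa M}{2}\,\frac{R_T\cos^2(\theta/2)-2R_L}{\sin^2(\theta/2)} .
\ee
The helicity flip cross section computed from the amputated vertex is therefore
\be
\frac{d\sigma_{\rm flip}}{d\Omega}=\frac{G^2M^2\kappa^2}{4}\,\frac{\big[R_T\cos^2(\theta/2)-2R_L\big]^2}{\sin^4(\theta/2)} .
\ee

At $\theta=\pi$ the helicity conserving amplitude vanishes. At one loop the two poles also cancel each other there. Backward scattering at lowest order in $G$ thus begins with the two-loop amplitude. For one massless flavor in QED,
\be
\frac{d\sigma}{d\Omega}\Big|_{\theta=\pi}=G^2M^2\kappa^2R_L^2=\frac{G^2M^2\alpha^4}{16\pi^4}.
\ee

\section{Summary}

We have extended the calculation of the massless $\lag TJJ\rag$ amplitude, its sum rule and its poles beyond one loop.

In Sec.~III we used the Weyl invariance of the two-loop effective action, and proved that the Ward identities then fix all contact terms. This led in Sec.~IV to the complete off-shell two-loop amplitude (\ref{main}), in which the correction is a free scalar loop. With the coefficients (\ref{R3}) the same formula holds at three loops up to a term proportional to $\beta_0$.

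In Sec.~V we obtained the full off-shell trace at three loops, (\ref{trace3}). With one constant taken from \cite{DavHer} we also obtained the trace for real photons at four loops, (\ref{Phi4}).

In Sec.~VI we derived the two sum rules (\ref{sumrules}) and the residues (\ref{residues}). The scalar pole is isolated through two loops. At three loops it is joined by a continuum starting at $s=0$, and the sum rule takes the finite energy form (\ref{FESR}).

Section VII compared these results with independent diagrammatic calculations, one of them through the relation (\ref{Crewther}). Section VIII showed that the two-loop term is the leading contribution to the backward gravitational scattering of light in the massless theory.

The traceless part of the three-loop term proportional to $\beta_0$, and the dependence on the fermion mass beyond one loop, are not determined by our method.

\appendix

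\section{One-Loop Integrals}

Let $n$ be a complex null vector. The contraction with $n_\mu n_\nu$ determines the traceless part of the amplitude. For the conformally coupled scalar,
\[
n_\mu n_\nu T^{\mu\nu}=2(n\cdot D\phi^\dagger)(n\cdot D\phi)-\tfrac13(n\cdot\partial)^2\phi^\dagger\phi .
\]
Expanding to second order in $A$, the unnormalized amplitude contracted with $n_\mu n_\nu$ is
\begin{align}
e^2\int\frac{d^dl}{(2\pi)^d}\bigg\{&\frac{[n\cdot(2l+p-q)]^2-\frac13(n\cdot k)^2}{(l+p)^2(l-q)^2}\bigg[\frac{(2l+p)^\alpha(2l-q)^\beta}{l^2}-g^{\alpha\beta}\bigg]\nonumber\\
&-\frac{2n^\alpha\,n\cdot(2l-q)\,(2l-q)^\beta}{l^2(l-q)^2}-\frac{2n^\beta\,n\cdot(2l+p)\,(2l+p)^\alpha}{l^2(l+p)^2}\bigg\}.
\label{scalarloop}
\end{align}
Only the triangle gives terms with all four indices on external momenta. Combine its denominators and shift $l\to l+\ell_0$. Since $2\int d^4l\,(2\pi)^{-4}(l^2+D)^{-3}=1/16\pi^2D$, these terms are $(e^2/16\pi^2)\int_\triangle N_s/D$. Division by $e^2/48\pi^2$ gives the form quoted in Sec.~II.

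To isolate $F_{13}$ at $p^2=q^2=0$, contract both photon indices with a null vector $\epsilon$, and take $n$ and $\epsilon$ orthogonal to $p$ and $q$. Only $t_{13}$ survives, with the value $k^2(n\cdot\epsilon)^2$. The bubbles are scaleless, and the numerator of the triangle in (\ref{scalarloop}) becomes $16(n\cdot l)^2(\epsilon\cdot l)^2$. In $d=4-2\eta$ dimensions this gives
\be
k^2F_{13}=\frac{8e^2\,\Gamma(\eta-1)}{(4\pi)^{d/2}}\int_\triangle(k^2xy)^{1-\eta}.
\ee
After minimal subtraction,
\be
F_{13}=\frac{e^2}{48\pi^2}\Big(\ln\frac{k^2}{\mu^2}-\frac{19}{6}\Big),\qquad
\Pi=-\frac{e^2}{48\pi^2}\Big(\ln\frac{p^2}{\mu^2}-\frac83\Big).
\ee

For the fermion the Dirac trace gives the numerator
\[
-32(n\cdot l)^2(\epsilon\cdot l)^2-8k^2(n\cdot\epsilon)(n\cdot l)(\epsilon\cdot l),
\]
up to scaleless terms. The first term is $-2$ times the scalar result. The second contributes $(e^2/8\pi^2)[\ln(k^2/\mu^2)-3]$. Hence
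\be
F_{13}=\frac{e^2}{12\pi^2}\Big(\ln\frac{k^2}{\mu^2}-\frac{35}{12}\Big),\qquad
\Pi=-\frac{e^2}{12\pi^2}\Big(\ln\frac{p^2}{\mu^2}-\frac53\Big).
\ee
In the normalization of Sec.~II, $F_{13}+\Pi(k^2)$ is therefore $-\frac54$ for $\Gamma_f$ and $-\frac12$ for $\Gamma_s$. These are the values used in (\ref{residues}).

\section{The Longitudinal Cross Section}

Let $x_1,x_2,x_3$ be twice the energy fractions of the fermion, antifermion and gauge boson, so that $x_1+x_2+x_3=2$. Let $\vec n_1,\vec n_2,\vec n_3$ be their directions. The standard tree level tensor for this final state, in units of the Born cross section, is
\be
H^{ij}=C_Fa\,\frac{x_1^2(\delta^{ij}-n_1^in_1^j)+x_2^2(\delta^{ij}-n_2^in_2^j)}{(1-x_1)(1-x_2)} .
\ee
Its trace is the usual three-parton distribution. By (\ref{flux}),
\[
R_L=\int dx_1dx_2\sum_c\tfrac12x_c\,n_c^iH^{ij}n_c^j .
\]
For any two distinct particles, momentum conservation gives
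\[
x_b^2x_c^2\sin^2\theta_{bc}=4(1-x_1)(1-x_2)(1-x_3).
\]
The soft and collinear denominators therefore cancel, and
\be
R_L=2C_Fa\int dx_1dx_2\,(1-x_3)\Big(\frac1{x_1}+\frac1{x_2}+\frac2{x_3}\Big)=2C_Fa\Big(\frac14+\frac14+1\Big)=3C_Fa .
\ee

\section{Matching to Higgs Boson Decay}

In this appendix the gauge group is $SU(3)$ and $a_s=\alpha_s/\pi=4a$. There are $n$ massless quarks and one heavy quark of $\overline{\rm MS}$ mass $m$. We keep the terms proportional to the sum of the squared light quark charges.

At momenta much less than $m$, the heavy quark changes the coupling to $a_s^{(n)}(m)$ and adds a constant $\Omega(m)$ to $L$. A Higgs field makes $m$ depend on position. In units of the one-loop heavy quark amplitude, the decay amplitude at leading power in $k^2/m^2$ is thus
\be
H=m^2\frac{\partial a_s^{(n)}}{\partial m^2}\,\frac{\lambda_1}{4}+m^2\frac{\partial\Omega}{\partial m^2}.
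\label{Hdef}
\ee
The decoupling relations at $\mu=m$ are \cite{CKS}
\be
a_s^{(n)}=a_s+\tfrac{11}{72}a_s^3,\qquad m^2\frac{\partial a_s^{(n)}}{\partial m^2}=\tfrac16a_s^2+\tfrac{11}{24}a_s^3,\qquad\Omega=-\tfrac{295}{1296}a_s^2 .
\ee
The non-singlet photon anomalous dimension is \cite{Adlerfn}
\be
\gamma^{(n)}=1+a_s+\big(\tfrac{125}{48}-\tfrac{11}{72}n\big)a_s^2+\Big[\tfrac{10487}{1728}+\tfrac{55}{18}\zeta_3-\big(\tfrac{707}{864}+\tfrac{55}{54}\zeta_3\big)n-\tfrac{77}{3888}n^2\Big]a_s^3 ,
\ee
evaluated at the coupling of the $n$-flavor theory. The mass dependence of $\Omega$ follows from $\mu^2d\Omega/d\mu^2=\gamma^{(n)}-\gamma^{(n+1)}$ and $\mu^2d\ln m^2/d\mu^2=-2a_s+\dots$. For $n=5$,
\be
m^2\frac{\partial\Omega}{\partial m^2}=-\tfrac{11}{72}a_s^2-\big(\tfrac{337}{3888}+\tfrac{55}{54}\zeta_3\big)a_s^3 .
\ee

Write $L(\mu^2)=-\frac53+l_1a_s+l_2a_s^2$. For $n=5$ one has \cite{Adlerfn}
\be
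l_1=-\tfrac{55}{12}+4\zeta_3,\qquad l_2=-\tfrac{88771}{2592}+\tfrac{71}{2}\zeta_3-\tfrac{25}{3}\zeta_5,\qquad\frac{d_2}{16}=\tfrac{85}{8}-\tfrac{23}{3}\zeta_3,\qquad\frac{\beta_0}{4}=\tfrac{23}{12}.
\ee
At leading order (\ref{lambdaLO}) gives $\lambda_1/4=\ln(k^2/m^2)+l_1-1$. Inserting this in (\ref{Hdef}) yields (\ref{Higgs3}).

At the next order, at $k^2=\mu^2=m^2$, Eq.~(\ref{lambdaNLO}) gives
\be
\frac{\lambda_1}{4}=l_1-1+a_s\Big(2l_2-\frac{d_2}{8}+\frac{23}{12}\delta\Big).
\ee
Passing to the pole mass $M=m(1+\frac43a_s)$ adds $\frac49a_s^3$ to $H$. The coefficient of $a_s^3$ in $H$, at $k^2=\mu^2=M^2$, is then
\be
-\tfrac{11119}{648}+\tfrac{821}{54}\zeta_3-\tfrac{25}{9}\zeta_5+\tfrac{23}{72}\,\delta .
\label{ours}
\ee
The dependence on $\ell=\ln(k^2/\mu^2)$ is fixed by the renormalization group to be $(\frac{167}{36}-\frac{23}{9}\zeta_3)\ell-\frac{23}{72}\ell^2$.

The corresponding coefficient in Eq.~(8) of \cite{DavHer}, at $\ell=-i\pi$, is
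\be
-\tfrac{10337}{648}+\tfrac{529}{1296}\pi^2+\tfrac{27}{2}\zeta_3+\tfrac{23}{9720}\pi^4-\tfrac{25}{9}\zeta_5-i\pi\big(\tfrac{167}{36}-\tfrac{23}{9}\zeta_3\big).
\ee
The imaginary parts agree. Removing $\frac{23}{72}\pi^2$ from the real part and comparing with (\ref{ours}), we find
\be
\tfrac{23}{72}\,\delta=\tfrac{391}{324}+\tfrac{115}{1296}\pi^2-\tfrac{46}{27}\zeta_3+\tfrac{23}{9720}\pi^4,
\ee
which is (\ref{delta}). The $\zeta_5$ terms have cancelled, and each remaining numerator is divisible by $23=3\beta_0$. Neither property was imposed, and both support the form (\ref{lambdaNLO}).

\end{document}
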